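# A short proof of the shrinking criterion for toroidal decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Kasprowski and M. Powell showed that the disc replicating functions of a sequence of links decide whether the associated toroidal decomposition of $S^3$ shrinks. We give a short proof of their theorem. It rests on one elementary lemma: a family of meridional discs of a solid torus can be made to meet given interior solid tori in meridional discs only, without acquiring new intersections deeper inside them. Neither the Technical Lemma of Ancel and Starbird nor a theory of discs with holes is needed.

## 1. Introduction

We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Solid tori lie in $S^3$. Submanifolds and isotopies are smooth, with corners rounded where necessary.

A *decomposition* $\mathcal D$ of $S^3$ is a partition into closed sets, called its *elements*. It is *shrinkable* if the quotient map $q\colon S^3\to S^3/\mathcal D$ is a uniform limit of homeomorphisms.

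Let $L^1,L^2,\dots$ be oriented links, each with a distinguished unknotted component. The exterior of that component is a solid torus containing the rest of the link. Starting from an unknotted solid torus $T_0$, construct $T_s\subset\operatorname{int}T_{s-1}$ as follows. Identify each component of $T_{s-1}$ with the solid torus given by $L^s$, using orientations and zero framings, and keep only a closed tubular neighbourhood of the link inside it. The components of $\bigcap_s T_s$, together with the remaining points of $S^3$, form the *toroidal decomposition* $\mathcal D$ obtained from the sequence.

For example, if every $L^i$ is the Borromean rings we get Bing's shrinkable decomposition [Bin52], and if every $L^i$ is the Whitehead link we get one that does not shrink. Mixtures of the two were settled by F. Ancel and M. Starbird [AS89] and by D. Wright [Wri89]. To treat arbitrary links, Kasprowski and Powell attached to a link $L$ its *disc replicating function* $D_L\colon\mathbb N_0\to\mathbb N_0$, recalled in Definition 2.4, and proved the following [KP14, Theorem 3.1].

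**Theorem 3.1** (Kasprowski–Powell). *Let $\mathcal D$ be the toroidal decomposition obtained from $L^1,L^2,\dots$. Then $\mathcal D$ is shrinkable precisely when, for all $k,m\in\mathbb N$,*
$$\lim_{p\to\infty}(D_{L^{m+p}}\circ\dots\circ D_{L^m})(k)=0 .$$

The difficulty is that a meridional disc of one stage need not meet the next stage in meridional discs. In [KP14], inessential and longitudinal curves of intersection are dealt with using [Bin62] and [AS89]. This still leaves discs with holes, so the two directions of the proof lead to two different functions, $D_L$ and $U_L$. These are shown to agree by applying the Technical Lemma of [AS89, p. 301] to an auxiliary solid torus built in a covering space, and then performing a further sequence of surgeries. The Technical Lemma has its own proof, by induction on nested circles. Another approach, carried out for particular links in [Wri89] and [GRW18], develops an interlacing theory for discs with holes.

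We replace all of this by Lemma 2.6. Call a circle of intersection *inward* or *outward* according to the side of the inner torus on which its subdisc starts. A disc with holes has boundary circles of both kinds. Two neighbouring circles of different kinds must be nested, because a sphere separates $S^3$, and then they can be cancelled. The slope of the circles plays no role. The theorem follows by an induction on the number of stages in which only discs appear.

The rest of the argument follows earlier work. Measuring tori with two families of discs goes back to Bing [Bin52, Bin62], interlacings come from [AS89, Wri89], and our construction of shrinking homeomorphisms is essentially that of [KP14]. Exchanging discs and annuli is classical. The closest relatives of Lemma 2.6 are the Technical Lemma, which finds some meridional discs among the components of an intersection, and H. Schubert's product formula for the geometric index [Sch53], which concerns a single disc. We use neither. Beyond elementary differential topology, we quote only Bing's shrinking criterion, the smoothing of homeomorphisms of $S^3$, and the fact that meridional discs can be straightened.

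## 2. Background and definitions

### 2.1. Shrinking

A toroidal decomposition is upper semicontinuous, so $S^3/\mathcal D$ is compact and metrisable [Dav86]. Fix a metric on it. We use Bing's criterion in the following form; see [Edw80, Section 9] or [Dav86, Section 5].

**Theorem 2.1** (Bing shrinking criterion). *The decomposition $\mathcal D$ is shrinkable if and only if, for every $\varepsilon>0$, some homeomorphism $h$ of $S^3$ satisfies*

1. *$\operatorname{dist}(q(h(x)),q(x))<\varepsilon$ for all $x\in S^3$, and*
2. *$\operatorname{diam}h(\Delta)<\varepsilon$ for all $\Delta\in\mathcal D$.*

Every homeomorphism of $S^3$ is a uniform limit of diffeomorphisms [Moi77, Mun60], so $h$ may be taken to be a diffeomorphism.

**Lemma 2.2.** *Let $\mathcal U$ be a family of open sets such that each element of $\mathcal D$ lies in a member of $\mathcal U$. Then, for all large $s$, each component of $T_s$ lies in a member of $\mathcal U$.*

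*Proof.* Otherwise König's lemma gives a nested sequence of components, one from each stage, none of which lies in a member of $\mathcal U$. Their intersection is an element of $\mathcal D$, so it lies in some $U\in\mathcal U$. By compactness a term of the sequence lies in $U$, a contradiction. $\square$

### 2.2. Interlacings and disc replicating functions

A *meridional disc* of a solid torus $V$ is a properly embedded disc whose boundary is essential in $\partial V$. Such a boundary is a *meridian*.

**Definition 2.3.** A *disc system* $F=A\cup B$ in $V$ is a finite union of disjoint meridional discs, each labelled $A$ or $B$. Its *word* is the cyclic sequence of labels, read in a fixed direction around $V$. A *$k$-interlacing* is a disc system with word $(AB)^k$. For $k=0$ it is empty.

We use the standard fact that an isotopy of $V=S^1\times D^2$ carries any disc system to a union of fibres $\{t\}\times D^2$. Consequently, *disc systems with the same word are isotopic*, respecting labels. The isotopy may move points of $\partial V$, and it extends to $S^3$ with support in any prescribed neighbourhood of $V$.

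Let $N=N_1\sqcup\dots\sqcup N_n\subset\operatorname{int}V$ be a union of solid tori, and let $F$ be a disc system in $V$ transverse to $\partial N$. Those components of $F\cap N_j$ which are meridional discs of $N_j$ form a disc system in $N_j$. Let $i(F,N_j)$ be the largest $r$ such that this system contains an $r$-interlacing. We call $F$ *clean for $N$* if, for each $j$, every component of $F\cap N_j$ is a meridional disc of $N_j$.

**Definition 2.4** (Disc replicating function). Let $V$ be the exterior of the distinguished component of $L$, and let $N$ be a closed tubular neighbourhood of the other components. Set
$$D_L(k)=\min_F\,\max_j\, i(F,N_j),$$
where $F$ ranges over the $k$-interlacings of $V$ that meet $\partial N$ transversely and only in meridians. In particular $D_L(0)=0$.

This is the function of [KP14, Definitions 2.6 and 2.9]. There the discs are fixed and $N$ is moved, which is equivalent because all $k$-interlacings are isotopic. Repeated letters are also allowed there in the word of $F$. This does not affect the minimum, since neither deleting discs nor adding close parallel copies increases $i(F,N_j)$.

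**Definition 2.5.** A finite union $X$ of disjoint solid tori *bridges* a disc system $A\cup B$ if some component of $X$ meets both $A$ and $B$.

By compactness, an unbridged system stays unbridged if we perturb it slightly, delete discs, or add close parallel copies of discs with the same labels.

### 2.3. Cleaning an interlacing

**Lemma 2.6.** *Let $N=N_1\sqcup\dots\sqcup N_n$ be a union of solid tori in the interior of a solid torus $V$. Let $X$ be either $N$ or a finite union of disjoint solid tori in $\operatorname{int}N$. For every $k$-interlacing $F$ of $V$ transverse to $\partial N$, there is a $k$-interlacing $F'$ of $V$, clean for $N$, such that:*

*(a) if $X$ does not bridge $F$, then $X$ does not bridge $F'$;*

*(b) if $F\cap\partial N$ consists of meridians, then $i(F',N_j)\le i(F,N_j)$ for all $j$.*

*Proof.* Each circle $c$ of $F\cap\partial N$ bounds a unique disc $E(c)\subset F$. Call $c$ *inward* if $E(c)$ lies in $N$ near $c$, and *outward* otherwise.

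Suppose that some component of $F\cap N_j$ is not a meridional disc.

**Claim.** *There are surfaces $P\subset\partial N_j$ and $R\subset F$, both discs or both annuli, such that $P\cap F=\partial P=\partial R$ and a collar of $\partial R$ in $R$ lies entirely on one side of $\partial N_j$.*

If some circle of $F\cap\partial N_j$ is inessential in $\partial N_j$, choose an innermost such circle $c$. Let $P$ be the disc it bounds in $\partial N_j$, and let $R=E(c)$.

Otherwise the circles cut $\partial N_j$ into annuli, and some component of $F\cap N_j$ is not a disc. The outer boundary circle of this component, as seen in $F$, is inward, and its other boundary circles are outward. So both kinds occur on $\partial N_j$. Hence one of the annuli, $P$, runs from an inward circle $c$ to an outward circle $c'$.

```
      Y        outside N_j       E(c')
      |                           ‖
  ----c============ P ============c'----   ∂N_j
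      ‖                           |
     E(c)      inside N_j         Y
```
*Figure 1. If $E(c)$ and $E(c')$ were disjoint, $Y$ would lie on both sides of a sphere.*

Suppose that $E(c)$ and $E(c')$ are disjoint. Then $S=E(c)\cup P\cup E(c')$ is an embedded sphere, so the two sides of $P$ lie in different components of $S^3\setminus S$. The set
$$Y=(F\cup\partial V)\setminus\bigl(E(c)\cup E(c')\bigr)$$
is connected and misses $S$. Since $S$ turns into $N_j$ along $c$, the points of $Y$ near $c$ lie in the component containing the outer side of $P$. Since $S$ turns out of $N_j$ along $c'$, the points of $Y$ near $c'$ lie in the component containing the inner side of $P$ (Figure 1). This is a contradiction.

So one of $E(c)$ and $E(c')$ contains the other. Let $R$ be the annulus between their boundaries. It lies inside the larger disc and outside the smaller one. As $c$ and $c'$ are of different kinds, $R$ leaves both on the same side of $\partial N_j$. This proves the claim.

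Now replace $R$ by $P$. The rest of $F$ leaves $\partial P$ on a single side of $\partial N_j$, so we can push $P$ slightly off $\partial N_j$ to that side. The result is a union of disjoint embedded discs with the same boundary as $F$, hence a $k$-interlacing. Its circles of intersection with $\partial N$ form a proper subset of those of $F$. After finitely many exchanges we therefore reach a clean $k$-interlacing $F'$. It remains to check (a) and (b) for a single exchange.

(a) The new piece lies as close to $\partial N_j$ as we wish, and it belongs to a disc which already met $N_j$. Thus a component of $X$ that meets a new disc also met the corresponding old disc.

(b) Here $P$ is an annulus. The components of $F\cap N$ lying in $R$ are discarded. The others are unchanged, except that if $P$ is pushed into $N_j$, it joins two components $C_1,C_2$, one at each end of $R$, into a single component $C$. If $C$ is a disc, then $\chi(C_1)+\chi(C_2)=1$, so one of them, say $C_1$, was a disc. The discs $C$ and $C_1$ have the same label. They also have the same place in the cyclic order of the surviving meridional discs of $N_j$, because $C\cup C_1$ is connected and misses the others. So the word formed by the meridional discs in each component of $N$ can only lose letters. $\square$

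A clean interlacing meets $\partial N$ only in meridians. Applying (b) to a minimiser in Definition 2.4 therefore gives the following, which is the equality $U_L=D_L$ of [KP14].

**Corollary 2.7.** *The minimum defining $D_L(k)$ is attained by a clean $k$-interlacing.* $\square$

## 3. Proof of the main theorem

**Theorem 3.1.** *Let $\mathcal D$ be the toroidal decomposition obtained from $L^1,L^2,\dots$. Then $\mathcal D$ is shrinkable precisely when, for all $k,m\in\mathbb N$,*
$$\lim_{p\to\infty}(D_{L^{m+p}}\circ\dots\circ D_{L^m})(k)=0 .$$

We first determine what the vanishing of a single term means.

**Lemma 3.2.** *Let $0\le m\le s$ and $k\in\mathbb N_0$. A component $V$ of $T_m$ has a $k$-interlacing not bridged by $T_s$ if and only if*
$$(D_{L^s}\circ\dots\circ D_{L^{m+1}})(k)=0,$$
*where for $s=m$ the composite is the identity.*

*Proof.* We induct on $s-m$. If $s=m$, both conditions say that $k=0$.

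Let $s>m$, and put $N=T_{m+1}\cap V$, $X=T_s\cap V$ and $d=D_{L^{m+1}}(k)$. Below, "unbridged" refers to $X$. By induction, for each component $N_j$ of $N$, the displayed equation holds if and only if $N_j$ has an unbridged $d$-interlacing.

Suppose that $V$ has an unbridged $k$-interlacing. Make it transverse to $\partial N$ and apply Lemma 2.6(a), to obtain an unbridged $k$-interlacing $F'$ that is clean for $N$. By Definition 2.4, $i(F',N_j)\ge d$ for some $j$. So $F'\cap N_j$ contains an unbridged $d$-interlacing of $N_j$, and the equation holds.

Conversely, suppose that the equation holds, so that every $N_j$ has an unbridged $d$-interlacing. By Corollary 2.7, $V$ has a clean $k$-interlacing $F$ with $i(F,N_j)\le d$ for all $j$. We choose in each $N_j$ an unbridged disc system $G_j$ with the same word as $F\cap N_j$.

- If at most one label occurs in $F\cap N_j$, take $G_j=F\cap N_j$.
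- Otherwise the word of $F\cap N_j$ arises from $(AB)^r$, for some $1\le r\le d$, by repeating letters. Obtain $G_j$ from an unbridged $d$-interlacing by deleting discs and adding close parallel copies.

An isotopy of $N_j$ carries $F\cap N_j$ to $G_j$. Extend these isotopies with disjoint supports in $\operatorname{int}V$. They carry $F$ to a $k$-interlacing that meets each $N_j$ in $G_j$. It is unbridged, since every component of $X$ lies in some $N_j$. $\square$

*Proof of Theorem 3.1.* The functions $D_L$ are integer valued and fix $0$, so each limit in the theorem is zero exactly when some term of its sequence is zero. By Lemma 3.2, the condition in the theorem is therefore equivalent to:

> $(*)$ For all $m\in\mathbb N_0$ and $k\in\mathbb N$, every component of $T_m$ has a $k$-interlacing that is not bridged by $T_s$ for some $s>m$.

*Suppose that $(*)$ holds.* Let $\varepsilon>0$. Apply Lemma 2.2 to the preimages under $q$ of open sets of diameter less than $\varepsilon$. This gives $m\ge1$ such that the image of each component of $T_{m-1}$ has diameter less than $\varepsilon$.

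Let $V=S^1\times D^2$ be a component of $T_m$. Choose $k\ge2$ and $0<\rho<1$ such that $J\times\rho D^2$ has diameter less than $\varepsilon$ in $S^3$ for every arc $J\subset S^1$ of length $2\pi/k$. Take a $k$-interlacing $A\cup B$ of $V$ as in $(*)$. Isotope its discs to equally spaced fibres, and then compress $V$ radially onto $S^1\times\rho D^2$. Do this for every $V$, and extend the isotopies to $S^3$ with disjoint supports in $\operatorname{int}T_{m-1}$.

The resulting diffeomorphism $h$ preserves each component of $T_{m-1}$ and is the identity elsewhere, so it satisfies Theorem 2.1(1). An element of $\mathcal D$ inside $V$ is connected and misses $A$ or $B$, so its image lies in some $J\times\rho D^2$. The elements outside $T_m$ are points. Thus Theorem 2.1(2) holds as well, and $\mathcal D$ is shrinkable.

*Suppose that $\mathcal D$ is shrinkable.* Let $V$ be a component of $T_m$ and let $k\in\mathbb N$. Add an outer collar to $V$ to get a solid torus $V^+$, and fix any $k$-interlacing $A\cup B$ of $V^+$.

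Let $h_n$ be a diffeomorphism as in Theorem 2.1 for $\varepsilon=1/n$. If $x_n\to x$ and $h_n(x_n)\to y$ along a subsequence, then $q(x)=q(y)$. For $x\in V$ this forces $y\in V$, because $V$ is a union of elements of $\mathcal D$. For $x\in\partial V$ it forces $y=x$. By compactness, for large $n$ the map $h=h_n$ sends $V$ into $\operatorname{int}V^+$, and $h|_{\partial V}$ is close enough to the inclusion to be homotopic to it in $V^+$. Take $n$ so large that also $1/n<\operatorname{dist}(A,B)$.

Put $W=h^{-1}(V^+)$. Then $V\subset\operatorname{int}W$, and a longitude of $V$ generates $\pi_1(W)$. Every element of $\mathcal D$ misses $h^{-1}(A)$ or $h^{-1}(B)$. By Lemma 2.2, applied to the complements of these two sets, there is $s>m$ such that $T_s$ does not bridge the $k$-interlacing $h^{-1}(A\cup B)$ of $W$. After a perturbation, Lemma 2.6(a) gives a $k$-interlacing $F'$ of $W$ that is clean for $V$ and is not bridged by $T_s\cap V$.

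Choose a core of $V$ that meets each disc of $F'\cap V$ once. Starting at a point off $F'$, lift it to a path in the universal cover of $W$. The endpoints differ by a generator of the deck group, so they are separated by $2k$ consecutive lifts of discs of $F'$, with alternating labels. The first meetings of the path with these lifts occur in order. They pick out $2k$ discs of $F'\cap V$ that form a $k$-interlacing of $V$. This interlacing is not bridged by $T_s$, which proves $(*)$. $\square$
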